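\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering,text={15.5cm,24cm}]{geometry}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand\theoremname{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\ul{\underline}
\newcommand\cA{\mathcal A}\newcommand\cF{\mathcal F}\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}\newcommand\cM{\mathcal M}\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}\newcommand\cX{\mathcal X}\newcommand\cZ{\mathcal Z}
\newcommand\ocM{\overline{\mathcal M}}\newcommand\scrM{\mathscr M}
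\newcommand\fM{\mathfrak M}\newcommand\tfM{\widetilde{\mathfrak M}}
\newcommand\NN{\mathbb N}\newcommand\ZZ{\mathbb Z}\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}\newcommand\PP{\mathbb P}\newcommand\GG{\mathbb G}
\newcommand\kk{\Bbbk}\newcommand\bE{\mathbf E}\newcommand\bM{\mathbf M}
\newcommand\bg{\mathbf g}\newcommand\bu{\mathbf u}
\newcommand\btau{\boldsymbol\tau}\newcommand\bsigma{\boldsymbol\sigma}
\newcommand\gp{\mathrm{gp}}\newcommand\ev{\mathrm{ev}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Punctured logarithmic maps to targets with monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the projective targets for which all moduli stacks of punctured
logarithmic maps are proper. For an arbitrary fine and saturated target,
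punctured maps are finite over ordinary stable maps equipped with contact orders
at the punctures. Properness therefore holds when these contact orders have
finite monodromy, and for simple targets one exception is allowed. It always
holds for logarithmically smooth projective varieties of dimension at most
three, and it fails for a fourfold built from the Segre cubic.

We also prove idealized smoothness and the gluing theorem without assuming that
the target is simple.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Punctured logarithmic maps were introduced by Abramovich, Chen, Gross and
Siebert in \cite{ACGS}. They extend the stable logarithmic maps of
\cite{Ch,AC,GS} by allowing negative contact orders, and they arise whenever a
stable logarithmic map is cut at a node. The main theorems of \cite{ACGS} say
that their moduli stacks are proper, that the stacks of maps to the Artin fan
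are idealized smooth, and that splitting at nodes is governed by a cartesian
diagram compatible with virtual pull-back.

\subsection{Scope and motivation}
These theorems are proved under hypotheses that exclude monodromy. Properness
requires the log structure of the target $X$ to be Zariski and
$\ocM_X^\gp\otimes\QQ$ to be globally generated \cite[Cor.\,3.19]{ACGS}.
Johnston removed global generation in the setting of realizable types
\cite[\S8]{Jo}. Idealized smoothness and gluing require $X$ to be \emph{simple},
meaning that each cone embeds into the tropicalization $|\Sigma(X)|$
\cite[Thms.\,3.25, 5.8]{ACGS}. This leaves out the plane with a nodal cubic, and
every normal crossings degeneration with an irreducible singular fiber.

One would like all three statements to hold for every projective log smooth
target and every global type. We show that this is true for idealized
smoothness, and true for gluing once the evaluation spaces are chosen correctly.
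For properness it is false, even for simple targets, and we find exactly the
targets for which it holds.

\subsection{Main features of the argument}
The first ingredient is that punctures can be removed. Near a puncture with
coordinate $z$ and contact order $u$, replace the structure homomorphism
$\alpha(m)$ of $f^*\cM_X$ by $\alpha(m)z^{-u(m)}$. This produces a new log
structure on the domain, for which a punctured map becomes an ordinary
logarithmic map without marked points.

The second ingredient replaces global sections of $\ocM_X^\gp$, which may be
scarce, by concave piecewise linear functions, which are plentiful. For these
the balancing condition survives as an inequality. It bounds the contact orders
at the nodes. For simple $X$ it also bounds the contact order at any one
puncture in terms of the others.

\subsection{Statements of main results}
A global type $\tau$ assigns a global contact order to each edge or leg $x$. The
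actual contact orders representing it form a scheme $Z_x$, unramified over
$\ul X$. It is finite over $\ul X$ exactly when the global contact order has
\emph{finite monodromy}. Contact orders also carry a natural norm $|u|$. Both
notions are explained in \S\ref{ss:contact}. As in \cite{ACGS},
$\scrM'(X/B,\tau)$ denotes the stack of stable punctured maps weakly marked by
$\tau$, and $\btau$ denotes a type decorated with curve classes.

\begin{named}{Theorem~A}
Let $X\to B$ be a separated morphism of finite type between noetherian fs log
schemes, and $\tau$ a global type of genus $g$ with $n$ legs. Then
$\scrM'(X/B,\tau)$ is a logarithmic algebraic stack, and
\[
\textstyle
\ul{\scrM}'(X/B,\tau)\longrightarrow
\scrM_{g,n}(\ul X/\ul B)\times_{\ul X^n}\prod_L Z_L
\]
is representable and finite, where $L$ runs over the legs.

If $X\to B$ is projective, then $\ul\scrM'(X/B,\btau)\to\prod_LZ_L$ is proper
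for every $\btau$. Moreover, there is a constant $c$, depending only on the
polarized target, such that a punctured map of degree $d$ and of any genus
satisfies $|u_q|\le c\,(d+\sum_p|u_p|)$ at each node $q$. The sum runs over the
punctures.
\end{named}

\begin{named}{Theorem~B}
Let $X\to B$ be a projective morphism of noetherian fs log schemes and $\btau$ a
decorated global type.
\begin{enumerate}
\item Each irreducible component of $\scrM'(X/B,\btau)$ is proper over $B$. The
whole stack is proper if and only if the contact orders at the legs are bounded
on it.
\item The stack is proper if all legs of $\btau$ have finite monodromy. If $X$
is simple, it suffices that all legs but one do.
\item The stack is proper for every $\btau$ if and only if every global contact
order of $X/B$ has finite monodromy. This holds if each cone of $\Sigma(X)$ is
simplicial or has dimension at most three.
\end{enumerate}
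These statements are sharp in the following sense.
\begin{enumerate}
\item[(4)] Over an algebraically closed field of characteristic $0$ there is a
simple, projective, log smooth fourfold with a class of punctured maps, having
two legs of infinite monodromy, whose moduli stack is not of finite type. There
is also a non-simple, projective, log smooth fivefold for which this happens
with a single leg.
\end{enumerate}
\end{named}

Part (3) covers all normal crossings pairs and degenerations, strict or not, and
all log smooth varieties of dimension at most three. By part (4), global
generation cannot simply be dropped from \cite[Thm.\,A]{ACGS} for arbitrary
global types.

For the remaining results we work over an algebraically closed field $\kk$ of
characteristic~$0$. We assume that $B$ is a log point or is log smooth over
$\kk$, and that $X\to B$ is projective and log smooth, with relative Artin fan
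$\cX\to B$ as in \cite[\S3]{ACGS}. Nothing further is assumed about $\cM_X$.

\begin{named}{Theorem~C}
Let $\tau$ be a global type with genus-decorated graph $(G,\bg)$. The log ideal
$\alpha^{-1}(0)$ on $\fM'(\cX/B,\tau)$ is coherent, and it makes the morphism
$\fM'(\cX/B,\tau)\to\bM(G,\bg)\times B$ idealized log \'etale.
\end{named}

Here $\bM(G,\bg)$ is the stack of $(G,\bg)$-marked pre-stable curves with its
nodal log ideal. The notation in the next theorem is that of
\cite[Thms.\,C, D]{ACGS} and is recalled in \S\ref{sec:gluing}. We give $Z_E$
the log structure pulled back from $X$.

\begin{named}{Theorem~D}
Let $\tau_1,\dots,\tau_r$ be obtained by splitting a global type $\tau$ along a
set of edges $\bE$. Then
\[
\xymatrix{
\tfM'^{\ev}(\cX/B,\tau)\ar[r]\ar[d]&\prod_i\tfM'^{\ev}(\cX/B,\tau_i)\ar[d]\\
\prod_{E\in\bE}Z_E\ar[r]^-{\Delta}&\prod_{E\in\bE}Z_E\times_BZ_E}
\]
is cartesian in the category of fs log stacks. The splitting morphism
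$\delta^\ev$ is finite and representable, and the virtual pull-backs satisfy
$\hat\varepsilon^!\delta^\ev_*=\delta_*\varepsilon^!$.

One may replace $Z_E$ by $X$ if the contact orders of the edges in $\bE$ are
monodromy-free. In general one may not, even for simple $X$.
\end{named}

\subsection{Organization of the paper}
\S\ref{sec:maps} sets up contact orders, removes the punctures and proves the
balancing inequality. \S\ref{sec:stack} treats the moduli stacks. Theorem~A and
the first three parts of Theorem~B are proved in
\S\S\ref{ss:sep}--\ref{ss:proper}, the examples are in \S\ref{ss:example}, and
Theorem~C is proved in \S\ref{ss:ideal}. \S\ref{sec:gluing} proves Theorem~D.

\subsection{Relation to other work}
Without punctures, properness for all projective targets over $\mathbb C$ is due
to Abramovich, Chen, Marcus and Wise \cite{ACMW}, and finiteness over ordinary
stable maps to Wise \cite{Wi2}. In that setting each contact order has an
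evaluation space of finite type, so Theorem~B,(4) has no analogue.
Proposition~\ref{prop:H} is a version of their results over a general base. We
include a proof because the log structures to which we apply it exist only on a
family of curves. The use of the barycentric subdivision comes from \cite{ACMW},
and the idea of bounding contact orders by balancing from \cite{GS}. Testing the
valuative criterion with direct image log structures follows \cite{MW}. A
different conversion of punctured maps into logarithmic maps, for one component
of a degeneration, is given by Gross in \cite{G}.

Spaces of contact orders appear in \cite[App.\,A]{ACGS} for Zariski Artin fans,
following \cite{ACGM}. Wise found contact orders of infinite monodromy for a log
structure on a nodal curve \cite[Ex.\,2.39]{ACGS}, and
\cite[\S A.2]{ACGS} notes that they lead to moduli spaces with infinitely many
components. That target is not log smooth over $\kk$. The new point in
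Theorem~B,(4) is that the phenomenon occurs on projective log smooth varieties.
A statement like Theorem~C was anticipated in \cite[Rem.\,3.26]{ACGS}.

Our proof of Theorem~D uses the local gluing of curves and the comparison of
obstruction theories from \cite{ACGS}. We do not address numerical splitting
formulas. These are treated in \cite{Wu,G}, and for pierced maps in \cite{HHS},
in each case for Zariski log structures.

\subsection{Conventions}
Log structures are taken in the \'etale topology, and products of spaces over
$B$ are taken over $B$. We write $\sigma_x=\Hom(\ocM_{X,x},\RR_{\ge0})$ for the
cone at a geometric point $x$, and $N_\sigma$ for the lattice of a cone
$\sigma$. Up to the end of \S\ref{ss:proper}, $B$ is any noetherian fs log
scheme.

A punctured curve over an fs log scheme $T$ is a log curve $\pi:C\to T$ with a
fine enlargement $\cM_{C^\circ}\supset\cM_C$ at the marked points. Near such a
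point $\cM_{C^\circ}\subset\pi^*\cM_T\oplus_{\cO^\times}\cP^\gp$, where $\cP$ is
the divisorial log structure, with generator $z$. A germ $sz^k$ with $k<0$ must
satisfy $\alpha(sz^k)=\alpha(s)=0$. A map $f$ from $C^\circ$ is pre-stable if
$\cM_{C^\circ}$ is generated by $\cM_C$ and the image of $f^\flat$
\cite[\S2.1]{ACGS}. All punctured maps below are pre-stable.

Each moduli stack is the log stack that represents its moduli problem on fs log
schemes. For Zariski targets this is the stack of basic maps of \cite{ACGS};
see Remark~\ref{rem:basic}. We use weak markings, since gluing requires them.
The marked stacks of \cite[Def.\,3.4]{ACGS} are closed substacks cut out by log
ideals, so Theorems~A, B,(1)--(2) and C pass to them. For the classes in
Theorem~B,(4) the two notions of marking agree.

\section{Punctured maps}\label{sec:maps}

\subsection{Contact orders and types}\label{ss:contact}
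Let $Y$ be an fs log algebraic stack over $B$. We have in mind $Y=X$ and
$Y=\cX$.

\begin{definition}
The \emph{space of contact orders} $Z(Y/B)$ assigns to a $\ul Y$-scheme $S$ the
set of homomorphisms $u:\ocM_Y|_S\to\ZZ$ that vanish on the image of $\ocM_B$
and satisfy $\alpha(m)=0$ for all germs $m$ of $\cM_Y|_S$ with $u(m)\neq0$.
\end{definition}

On a chart $P\to\cM_Y$ this functor is an open and closed subspace of
\begin{equation}\label{eq:Z}
\coprod_{u\in\Hom(P,\ZZ)}V\big(\alpha(m)\,:\,m\in P,\ u(m)\ne0\big).
\end{equation}
Thus $Z(Y/B)\to\ul Y$ is representable, separated and unramified, and it
satisfies the valuative criterion for properness. A puncture of a punctured map
over $T$ defines a morphism $\ul T\to Z(Y/B)$, and so does a nodal section with
ordered branches.

Let $X$ be a noetherian scheme. A geometric point of $Z(X/B)$ is a geometric
point $x$ of $X$ with a vector $u\in N_{\sigma_x}$, and specializations in
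$Z(X/B)$ act on $u$ by face inclusions. We therefore identify a \emph{global
contact order} $\bar u$ for $\sigma\in\Sigma(X)$ with a connected component
$Z_{\bar u}$ of $Z(X/B)\times_{\ul X}X_\sigma$, where $X_\sigma$ is the closed
stratum of $\sigma$.\footnote{This is \cite[Def.\,2.40]{ACGS}, with the colimit
taken over the geometric points of $X_\sigma$. When $X_\sigma$ has several
branches at a point, it is the reading under which each contact order at that
point has a well-defined global class.} It has \emph{finite monodromy} if the
geometric fibers of $Z_{\bar u}\to\ul X$ are finite. It is
\emph{monodromy-free} if they have at most one point.

For a cone $\sigma$ with primitive ray generators $n_\rho$, and for
$u\in N_\sigma$, put
\[
\textstyle
|u|=\min\big\{\sum_\rho|t_\rho|\;:\;u=\sum_\rho t_\rho n_\rho,\ t_\rho\in\RR\big\}.
\]
This norm is preserved by isomorphisms of cones. It does not increase under face
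inclusions, and hence does not increase under specialization in $Z(X/B)$.

\begin{lemma}\label{lem:Z}
A subset of $Z(X/B)$ is quasi-compact if and only if the norm is bounded on it.
A global contact order $\bar u$ has finite monodromy if and only if $Z_{\bar u}$
is quasi-compact, and then $Z_{\bar u}$ is finite over $\ul X$.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many charts with sharp monoids. On each piece of
\eqref{eq:Z} the norm takes finitely many values, and a set of bounded norm
meets finitely many pieces. This proves the first claim. The fibers of
$Z_{\bar u}$ along one logarithmic stratum are identified by isomorphisms of
cones, and there are finitely many strata. So the fibers are finite exactly when
the norm is bounded. In that case $Z_{\bar u}\to\ul X$ is proper and
quasi-finite.
\end{proof}

\begin{definition}
A \emph{contact type} $\tau$ for $Y/B$ consists of a connected genus-decorated
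graph $(G,\bg)$ with oriented edges, a closed substack $Y_v\subset\ul Y$ for
each vertex $v$, and a finite representable morphism $Z_x\to Z(Y/B)$ for each
edge or leg $x$. A \emph{weak marking} of a punctured map by $\tau$ is a
$(G,\bg)$-marking of its domain such that the subcurve $C_v$ maps into $Y_v$,
together with a lift to $Z_x$ of the contact order at each $x$.
\end{definition}

A global type $(G,\bg,\bsigma,\bar\bu)$ is the contact type with
$Y_v=Y_{\bsigma(v)}$ and $Z_x=Z_{\bar\bu(x)}$, and we recover the weak markings
of \cite[Def.\,3.4]{ACGS}. As in that paper, a global type is used both for
$\cX$ and, by pull-back, for $X$.

\subsection{Removing the punctures}
Let $\ul C\to S$ be a pre-stable curve with marked points $p_1,\dots,p_n$ over a
noetherian scheme, and let $\cM$ be an fs log structure on $\ul C$. Let $T$ be
an fs log scheme with a morphism $\ul T\to S$. An \emph{enhancement} of $\cM$
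over $T$ is a structure of punctured curve $C^\circ/T$ on $\ul C_T$ together
with a pre-stable morphism of log structures
$\varphi:\cM|_{\ul C_T}\to\cM_{C^\circ}$.

\begin{proposition}\label{prop:untwist}
Fix homomorphisms $u_i:p_i^{-1}\ocM\to\ZZ$. \'Etale locally on $S$ there are a
closed subscheme $S'\subset S$ and an fs log structure $\cM'$ on $\ul C_{S'}$
with the following property. Enhancements of $\cM$ over $T$ with contact orders
$u_i$ exist only if $\ul T\to S$ factors through $S'$. In that case they
correspond, functorially in $T$, to enhancements of $\cM'$ on the curve without
marked points.
\end{proposition}

\begin{proof}
The construction takes place near one section $p$ at a time. After localizing
$S$, choose an \'etale neighborhood $U\to\ul C$ of $p$ that is an isomorphism
over $p$ and avoids the other special points. We may assume that $U$ carries a
chart $P\to\cM$ and an equation $z$ of $p$, and that $u$ is constant on $P$.

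Expand $\alpha(m)$ as a power series in $z$ for each generator $m$ of $P$. Let
$S'$ be cut out by the coefficients of degree less than $u(m)$ if $u(m)\ge0$,
and by all the coefficients if $u(m)<0$. By Krull's intersection theorem we can
shrink $U_{S'}$ so that $\alpha(m)=0$ whenever $u(m)<0$. Then for every $m\in P$
the function
\[
\alpha'(m)=\alpha(m)z^{-u(m)}
\]
on the complement of $p$ extends across $p$. The extension is unique, also after
base change, because $z$ is a non-zero divisor. Let $\cM'$ be the log structure
on $U_{S'}$ associated to $\alpha':P\to\cO$. Away from $p$ we identify it with
$\cM$ by $m\mapsto mz^{-u(m)}$, which extends $\cM'$ over the whole curve.

Let $\varphi$ be an enhancement of $\cM$ with contact order $u$. Then
\begin{equation}\label{eq:twist}
\varphi(m)=\varphi'(m)z^{u(m)}\qquad\text{with }\varphi'(m)\in\pi^*\cM_T.
\end{equation}
Thus $\alpha(m)$ is divisible by $z^{u(m)}$ if $u(m)\ge0$, and it vanishes near
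$p$ if $u(m)<0$. So $\ul T$ maps to $S'$. The identity
$\alpha(\varphi'(m))=\alpha'(m)$ holds away from $p$, hence everywhere.
Therefore $\varphi'$ is an enhancement of $\cM'$.

Conversely, given $\varphi'$, define $\varphi$ on $P$ by \eqref{eq:twist}. Let
$\cM_{C^\circ}$ be generated by $\cM_C$ and $\varphi(P)$. A germ $sz^k$ of this
sheaf with $k<0$ involves a generator with $u(m)<0$, so $s$ is divisible by
$\varphi'(m)$ and $\alpha(s)=0$. Hence $\alpha(s)z^k$ always extends across $p$.
This defines a structure homomorphism as required of a puncturing. A chart is
obtained from a chart of $\cM_C$ by adjoining finitely many elements that map to
zero, so $\cM_{C^\circ}$ is fine. Now $\varphi$ is a pre-stable enhancement, and
the two constructions are mutually inverse.
\end{proof}

\subsection{The balancing inequality}
Let $Y$ be a noetherian fs log scheme. A \emph{concave function} $\psi$ on $Y$
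is a collection of functions on the cones $\sigma_y$ that \'etale locally is the
minimum of finitely many sections of $\ocM_Y^\gp$. Let
$\cI_\psi\subset\cM_Y^\gp$ be the subsheaf of sections $m$ with $\bar m\ge\psi$,
and put
\[
\cF_\psi=\cO_Y\otimes_{\ZZ[\cM_Y]}\ZZ[\cI_\psi].
\]
This sheaf is coherent. Indeed, take a sharp chart $P$ on which $\psi$ is given
by elements of $P^\gp$. The $P$-module $I=\{m\in P^\gp:m\ge\psi\}$ is finitely
generated. If $m\ge\psi$ on a face of the dual cone, then adding a large element
of $P$ vanishing exactly on that face moves $m$ into $I$. So $I$ generates
$\cI_\psi$, and $\cF_\psi=\cO_Y\otimes_{\ZZ[P]}\ZZ[I]$.

Consider a punctured map $f:C^\circ\to Y$ over a geometric standard log point.
Its tropicalization sends each vertex $v$ to a point $V_v$. Each edge or leg $x$
at $v$ leaves $V_v$ in the direction $u_x$. Write $\psi'(V_v;u_x)$ for the
one-sided derivative of $\psi$ in this direction. For a leg $L$ we abbreviate it
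to $s_L$.

\begin{lemma}\label{lem:balance}
Let $A$ be a nef line bundle on $\ul C$ such that $f^*\cF_\psi\otimes A$ is
globally generated. Then at every vertex $v$,
\begin{equation}\label{eq:balance}
\textstyle\sum_{x\text{ at }v}\psi'(V_v;u_x)\le\deg A|_{C_v}.
\end{equation}
Consequently $\sum_Ls_L\le\deg A$, and every slope of $\psi$ along an edge has
absolute value at most $\deg A+\sum_L|s_L|$.
\end{lemma}

\begin{proof}
On the normalization $D$ of $C_v$ write $f^\flat(m)=(V_v(m),g(m))$ for
$m\in\cM_Y^\gp$. Here $g(m)$ is a locally defined rational function. It has
order $u_x(m)$ at a special point $x$ and is invertible elsewhere. For
$m\in\cM_Y$, the restriction of $\alpha(m)$ to $D$ is $g(m)$ if $V_v(m)=0$, and
is zero otherwise. Hence there is an $\cO_D$-linear map from $f^*\cF_\psi|_D$ to
rational functions that sends $m\in\cI_\psi$ to $g(m)$ if $V_v(m)=\psi(V_v)$,
and to zero otherwise. The least order at $x$ of a function in its image is
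\[
\min\{u_x(m):m\in\cI_{\psi},\ V_v(m)=\psi(V_v)\}=\psi'(V_v;u_x).
\]
So the image is $\cO_D\big({-}\sum_x\psi'(V_v;u_x)\,x\big)$. Its twist by $A$ is
globally generated, which gives \eqref{eq:balance}.

Subdivide the edges at the points where $\psi$ bends. At a new vertex the
outgoing slopes have non-positive sum, by concavity. Choose a number $t$ that is
not the value of $\psi$ at a vertex, and add up the outgoing slopes along edges
at all vertices where $\psi<t$. A segment with both ends in this set contributes
zero. A segment crossing the level $t$ contributes the absolute value of its
slope. By \eqref{eq:balance} the total is at most $\deg A-\sum s_L$, where the
sum is over the legs attached to this set. Varying $t$ bounds the slopes, and
taking $t$ large gives $\sum_Ls_L\le\deg A$.
\end{proof}

\begin{proposition}\label{prop:bound}
There are a finite set $\Psi$ of concave functions on $Y$ and a constant $c$
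with the following property. If $A$ is nef and $f^*\cF_\psi\otimes A$ is
globally generated for all $\psi\in\Psi$, then at every node $q$,
\[
\textstyle|u_q|\le c\,\big(\deg A+\sum_L|u_L|\big).
\]
If $Y$ is simple, then also
$|u_{L_0}|\le c\,\big(\deg A+\sum_{L\ne L_0}|u_L|\big)$ for every leg $L_0$.
\end{proposition}

\begin{proof}
Only finitely many cones occur, up to isomorphism. In particular, for a given
$\psi$, $|s_L|$ is bounded by a constant multiple of $|u_L|$.
\smallskip

\noindent\textsc{Step 1. Nodes.}
For a cone $\omega$ let $b_\omega$ be the sum of its primitive ray generators.
These vectors define the barycentric subdivision. Let $\lambda_k$ be linear on
its chambers, with $\lambda_k(b_\omega)=1$ if $\dim\omega=k$ and
$\lambda_k(b_\omega)=0$ otherwise. These functions are compatible with all face
inclusions and isomorphisms.

An interior wall of the subdivision corresponds to a flag of faces $\omega_j$ in
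which one dimension $k$ is missing. The flag has two completions
$\omega,\omega'$, and
\[
\textstyle
ab_\omega+a'b_{\omega'}=b_{\omega_{k+1}}+\sum_{j<k}\gamma_jb_{\omega_j}
\qquad\text{with }a,a'>0.
\]
The function $\sum c_j\lambda_j$ is concave across this wall if
$c_{k+1}+\sum_{j<k}\gamma_jc_j\ge(a+a')c_k$. For large $N$ it follows that
$\psi_0=\sum_jN^j\lambda_j$ and all $\psi_0+\lambda_k$ are concave on every
cone. Clear denominators and put these functions into $\Psi$. On each chamber
they span the space of linear functions. Every edge has a subsegment contained
in a chamber, so the bound on slopes in Lemma~\ref{lem:balance} bounds $u_q$.
\smallskip

\noindent\textsc{Step 2. One leg.}
Suppose $Y$ is simple, and let $m$ be an integral linear function on a cone
$\sigma$ of $Y$. The rays of $\sigma$ remain distinct in $|\Sigma(Y)|$. So we
can assign numbers $a_\rho$ to the rays of $|\Sigma(Y)|$ with
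$a_\rho=m(n_\rho)$ for the rays of $\sigma$. On every cone of $Y$ define
\[
\textstyle
\psi(V)=\max\big\{\sum_\rho t_\rho a_\rho\;:\;V=\sum_\rho t_\rho n_\rho,\
t_\rho\ge0\big\},
\]
using the rays of that cone. This function is concave and piecewise linear, is
compatible with faces, and equals $m$ on $\sigma$. Add to $\Psi$ a positive
integral multiple of it, for each $\sigma$ and for $\pm m$ running through a
basis. The inequality $s_{L_0}\le\deg A-\sum_{L\ne L_0}s_L$ then bounds every
coordinate of $u_{L_0}$ from both sides.
\end{proof}

\section{The stack of punctured maps}\label{sec:stack}

\subsection{Enhancements without marked points}\label{ss:sep}
Let $\ul C\to S$ be a pre-stable curve without marked points over a noetherian
scheme, and $\cM$ an fs log structure on $\ul C$. Give $S$ the basic log
structure of the curve. Structures of log curve on $\ul C_T$ then correspond to
log morphisms $T\to S$ \cite{Ka}.

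Wise's theorem \cite[Thm.\,1.1]{Wi1} concerns a proper, flat, geometrically
reduced and integral morphism of fine log schemes, of finite presentation. It
says that the logarithmic lifts of a given morphism on the underlying family are
represented by a log algebraic space. This space is locally of finite type; see
the proof of \cite[Thm.\,3.10]{ACGS}. Apply the theorem to the identity of
$\ul C$, with target $(\ul C,\cM\oplus_{\cO^\times}\pi^*\cM_S)$, and saturate.
We obtain an fs log algebraic space $\cH\to S$ representing the enhancements of
$\cM$.

\begin{proposition}\label{prop:H}
The morphism $\ul\cH\to\ul S$ is finite.
\end{proposition}

The proposition follows from Lemmas~\ref{lem:sep}, \ref{lem:qc} and
\ref{lem:val} below. We shall use the following fact twice.

\begin{lemma}\label{lem:ass}
On a pre-stable curve over a noetherian local ring, a coherent ideal is zero if
its stalk vanishes at some point of each irreducible component of the closed
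fiber.
\end{lemma}

\begin{proof}
The support of a non-zero ideal contains an associated point of the curve. Since
the curve is flat with reduced fibers, this is a generic point of some fiber. By
properness its closure contains an irreducible component of the closed fiber.
\end{proof}

\begin{lemma}\label{lem:sep}
The morphism $\ul\cH\to\ul S$ is separated.
\end{lemma}

\begin{proof}
The fs product $\cH\times_S\cH$ is finite over the ordinary product. So it
suffices to show that two morphisms $\varphi_1,\varphi_2:\cM\to\cM_{C_T}$, with
$T$ noetherian, have an equalizer that is represented by an fs log scheme finite
over $T$.

\'Etale locally on $T$, choose sections $z_i$ of the smooth locus meeting every
component of every fiber, and charts of $\cM$ along them. For each generator $m$
of a chart write $\varphi_1(m)/\varphi_2(m)=t_mg_m$, where $t_m\in\cM_T^\gp$ and
$g_m$ is a unit equal to $1$ along $z_i$. The vanishing of the Taylor
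coefficients of $g_m-1$ is a closed condition. The condition $t_m=1$ is locally
an fs base change of the diagonal of $\Spec\ZZ[\NN]$. Together they define a
finite morphism $T'\to T$, through which the equalizer factors.

Over $T'$ the two morphisms agree near the $z_i$. On the smooth locus of a
geometric fiber $\ocM_C$ is constant, so $\bar\varphi_1=\bar\varphi_2$ holds on
an open and closed subset, and hence on all of it. It also holds at the nodes,
where $\ocM_C$ embeds into the product of two generic stalks. Thus
$\varphi_1/\varphi_2$ takes values in units. The ideal generated by the
functions $\varphi_1(m)/\varphi_2(m)-1$ is zero by Lemma~\ref{lem:ass}.
\end{proof}

\subsection{Boundedness}

\begin{lemma}\label{lem:qc}
The morphism $\ul\cH\to\ul S$ is quasi-compact and has finite fibers.
\end{lemma}

\begin{proof}
We may make surjective base changes of finite type.
\smallskip

\noindent\textsc{Step 1. Fixing the contact orders.}
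We may assume that $S$ is affine and connected, that $\ul C$ is glued from
smooth projective curves $C_v$ along sections, and that $\ocM$ is constant along
each nodal section. Apply Proposition~\ref{prop:bound} to $Y=(\ul C,\cM)$ with a
sufficiently ample $A$. It shows that only finitely many collections
$\bu=(u_q)$ of contact orders occur. Fix one, and let $\cH_\bu\subset\cH$ be the
corresponding open and closed subspace.

An enhancement restricts to a punctured enhancement on each $C_v$, with contact
orders $\pm u_q$ \cite[Prop.\,5.2]{ACGS}. By Proposition~\ref{prop:untwist}, we
may assume that these restrictions are morphisms
$\varphi_v:\cM_v\to\pi^*\cM_T$, for fs log structures $\cM_v$ on $C_v$. Over a
geometric point, $\bar\varphi_v$ is a local homomorphism to a constant sheaf.
Its existence forces $\ocM_v$ to have constant rank on that fiber. Discard the
constructible set where this fails and stratify the rest. We may then assume
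that $S$ is reduced and that each $\ocM_v$ is locally constant. In particular,
$\alpha$ vanishes on the non-units of $\cM_v$.

Let $x,y$ be the chosen coordinates on the branches $C_v,C_{v'}$ at a node $q$.
The structure of log curve is given by elements $\rho_q=xy\in\cM_T$ with
$\alpha(\rho_q)=0$. The $\varphi_v$ come from an enhancement if and only if
\begin{equation}\label{eq:node}
\varphi_{v'}\big(my^{u_q(m)}\big)\big|_q=
\rho_q^{u_q(m)}\cdot\varphi_v\big(mx^{-u_q(m)}\big)\big|_q
\qquad\text{for all $q$ and }m\in\cM_q.
\end{equation}
Indeed, a germ of $\cM_C$ at $q$ is a product $sx^k\epsilon$ with
$s,s\rho_q^k\in\cM_T$ and $\epsilon$ a unit, and units on the two branches glue
when they agree along $q$.
\smallskip

\noindent\textsc{Step 2. Tropical and algebraic parts.}
Suppose $\cM_T=Q\oplus\cO_T^\times$, with $Q$ a sharp fs monoid whose non-zero
elements map to zero. Write $\varphi_v=(V_v,g_v)$ and $\rho_q=(\ell_q,c_q)$.
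Equation~\eqref{eq:node} separates into two independent equations. So an
enhancement is an arbitrary pair consisting of a \emph{tropical part}
$(V_v,\ell_q)$ and an \emph{algebraic part} $(g_v,c_q)$, each satisfying its
half of \eqref{eq:node}. Here $V_v:\ocM_v\to Q$ is a local homomorphism,
$\ell_q\neq0$, $g_v:\cM_v^\gp\to\cO^\times$ is a retraction, and $c_q$ is a
unit.

Retractions are the sections of a torsor on $C_v$ under the torus
$\mathcal Hom(\ocM_v^\gp,\GG_m)$. This torsor is affine and of finite type over
$C_v$, so it embeds as a closed subscheme of a vector bundle. Its sections
therefore form an affine $S$-scheme of finite type. Consequently the algebraic
parts are represented by an $S$-scheme $W$ of finite type.
\smallskip

\noindent\textsc{Step 3. The fibers.}
Work over a geometric point $\Spec\kappa\to S$ at which a tropical part exists.
Let $\Lambda_v$ be the group of monodromy coinvariants of $\ocM_v^\gp$. Put
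\[
\textstyle
\Lambda=\big(\bigoplus_v\Lambda_v\oplus\bigoplus_q\ZZ e_q\big)\big/
\big\langle m_{v'}-m_v-u_q(m)e_q\;:\;m\in\ocM_q\big\rangle,
\]
where $m_v$ is the image of $m$ in $\Lambda_v$. Let $Q_\bu$ be the saturated
submonoid of $\Lambda/\Lambda_{\mathrm{tors}}$ generated by the $e_q$ and the
stalks of the $\ocM_v$. A tropical part with values in $Q$ sends each non-zero
generator to a non-zero element. So $Q_\bu$ is sharp and carries a universal
tropical part, from which every other is obtained by a local homomorphism
$Q_\bu\to Q$.

Every enhancement over a log point $\Spec(Q\to\kappa)$ is thus pulled back from
the enhancement over $\Spec(Q_\bu\to\kappa)$ with the same algebraic part. In
particular, its image in $\ul\cH$ depends only on its algebraic part. Two
algebraic parts differ by an element of $\Hom(\Lambda,\kappa^\times)$, because
units on a connected finite \'etale cover of $C_v$ are constant. The subgroup
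$\Hom(Q_\bu^\gp,\kappa^\times)$ has finite index and acts through automorphisms
of the log point. Hence the fiber of $\ul\cH_\bu$ is finite.
\smallskip

\noindent\textsc{Step 4. Quasi-compactness.}
By proper base change, a tropical part with values in $\NN$ extends from a
geometric point of $S$ to an \'etale neighborhood. The points admitting a
tropical part therefore form an open subset of $S$. It is the image of an
\'etale $S$-scheme $S''$ of finite type that carries such a part. By Step~3, the
resulting morphism $S''\times_SW\to\ul\cH_\bu$ is surjective.
\end{proof}

\begin{remark}\label{rem:basic}
By the universal property in Step~3, the stalk of $\ocM_\cH$ is $Q_\bu$. If
$\ocM$ has no monodromy along the components of the curve, as for Zariski
targets, this is the basic monoid of \cite[Props.\,2.32, 2.64]{ACGS}. In general
the vertex positions in that description have to be taken monodromy invariant.
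Example~\ref{ex:oneleg} is a case where this matters.
\end{remark}

\subsection{Valuative criterion}

\begin{lemma}\label{lem:val}
The morphism $\ul\cH\to\ul S$ is proper.
\end{lemma}

\begin{proof}
By the two preceding lemmas we may take $\ul S=\Spec R$, for a complete discrete
valuation ring $R$ with algebraically closed residue field, uniformizer $t$ and
fraction field $K$. We have to extend a $K$-point of $\ul\cH$, and may first
make a finite extension of $K$. We may thus assume that the point underlies an
enhancement $\varphi_K$ over $\Spec(\NN\to K)$. Put
\[
Q_\infty=\{(n,a)\in\NN\oplus K^\times:\ n>0\text{ or }a\in R\}.
\]
At a node $q$ of the closed fiber the curve has an equation $xy=r_q$. The log
curve $C_K$ provides an element $\rho_q\in Q_\infty$ with $\alpha(\rho_q)=r_q$.
Each fs submonoid $Q\subset Q_\infty$ containing the $\rho_q$ defines an fs log
structure on $\Spec R$, and a log curve $C_Q$ over it that pulls back to $C_K$.
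Let $j$ be the inclusion of the generic fiber. We claim that
\begin{equation}\label{eq:colim}
\varinjlim\nolimits_Q\cM_{C_Q}\longrightarrow
j_*\cM_{C_K}\times_{j_*\cO_{C_K}}\cO_C
\end{equation}
is an isomorphism. Granting this, $\varphi_K$ maps $\cM$ to the left-hand side.
Since $\cM$ has finitely presented charts and $\ul C$ is noetherian, this map
factors through some $\cM_{C_Q}$. That is the required extension.

The claim is clear on the generic fiber. Let $O$ be the strict local ring at a
point of the closed fiber, and $O_K=O\otimes_RK$. The sections of
$\cM_{C_K}^\gp$ over $O_K$ are the products
\begin{equation}\label{eq:units}
s\,x^k\epsilon,\qquad s\in\ZZ\oplus K^\times,\quad k\in\ZZ,\quad\epsilon\in O^\times,
\end{equation}
with $k=0$ at a smooth point. Such an expression is unique up to moving an
element of $R^\times$ between $s$ and $\epsilon$. At a smooth point this holds
because $t$ is prime in $O$. At a node with $r_q\ne0$, the ring $O$ is normal,
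and the principal divisors supported on the closed fiber are generated by those
of $t$ and $x$. At a node with $r_q=0$, the sections of $\ocM_{C_K}^\gp$ are
generated by $\ZZ$ and $x$. Moreover $O_K^\times=K^\times O^\times$ in this
case, because the powers of $t$ on the two branches agree along the nodal
section.

The stalk of the left-hand side of \eqref{eq:colim} consists of the products
\eqref{eq:units} with $s\in Q_\infty$ and $s\rho_q^k\in Q_\infty$. Conversely,
suppose that \eqref{eq:units} lies in the right-hand side, and write $s=(n,a)$.
Look at the generic point of the branch of the closed fiber on which $x$ is
invertible. We find that $n\ge0$, and that $ax^k\epsilon$ is regular there if
$n=0$. So $s\in Q_\infty$. Since $sx^k=s\rho_q^ky^{-k}$, the other branch gives
$s\rho_q^k\in Q_\infty$.
\end{proof}

\subsection{Properness}\label{ss:proper}
Let $Y$ be either $X$ as in Theorem~A or the relative Artin fan $\cX$. In both
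cases ordinary pre-stable maps form an algebraic stack
$\fM_{g,n}(\ul Y/\ul B)$, locally of finite type over $\ul B$; for $\cX$ see
\cite[Lem.\,3.11]{ACGS} and its use there.

\begin{theorem}\label{thm:finite}
Punctured maps to $Y/B$ of genus $g$ with $n$ punctures are represented by an fs
log algebraic stack $\fM_{g,n}(Y/B)$. The morphism
\[
\ul\fM_{g,n}(Y/B)\longrightarrow\fM_{g,n}(\ul Y/\ul B)\times_{\ul Y^n}Z(Y/B)^n
\]
is representable and finite.
\end{theorem}

\begin{proof}
A morphism from a noetherian scheme $S$ to the right-hand side consists of a
pre-stable map $\ul f$ and contact orders $u_i$. A punctured map over $T$ lying
above it is an enhancement of $\ul f^*\cM_Y$ with contact orders $u_i$, together
with a compatible log morphism $T\to B$.

This last morphism exists and is unique, as in \cite[Prop.\,5.13]{ACGS}. Indeed,
a section of $\cM_B$ defines a section of $\cM_{C^\circ}$ with slope zero along
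the legs. On a geometric fiber over a standard log point, its slopes at each
vertex add up to zero, being the orders of a rational function. By the maximum
principle they all vanish. So the section lies in $\pi_*\pi^*\cM_T=\cM_T$.

The theorem now follows from Propositions~\ref{prop:untwist} and~\ref{prop:H}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The stack $\scrM'(X/B,\tau)$ is obtained from the stable locus of
$\fM_{g,n}(X/B)$ by three operations. One pulls back along the finite
representable morphism $\bM(G,\bg)\to\bM_{g,n}$, imposes the closed conditions
at the vertices, and pulls back along the finite morphisms $Z_x\to Z(X/B)$. So
the first assertion follows from Theorem~\ref{thm:finite}, in fact for every
contact type. For projective $X$, ordinary stable maps of fixed degree form a
proper stack, which gives the second assertion. The bound on $|u_q|$ is
Proposition~\ref{prop:bound} with $A=f^*\cO_X(N)$, where $N$ is chosen so that
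all $\cF_\psi(N)$ with $\psi\in\Psi$ are relatively generated.
\end{proof}

\begin{proof}[Proof of Theorem~B,\textup{(1)--(3)}]
(1) By Theorem~A and \eqref{eq:Z}, the stack $\scrM'(X/B,\btau)$ is separated
and locally of finite type over $B$, and it satisfies the valuative criterion.
So a closed substack is proper if and only if it is quasi-compact. By Theorem~A
and Lemma~\ref{lem:Z}, this means that the contact orders at the legs are
bounded on it. On an irreducible component they are bounded by their values at
the generic point.

(2) The contact order at a leg of finite monodromy is bounded by
Lemma~\ref{lem:Z}. For simple $X$, Proposition~\ref{prop:bound} then bounds the
contact order at the remaining leg.

(3) One implication is (2). For the other, let $\bar u$ be a global contact
order. Give $T=Z_{\bar u}$ the log structure pulled back from $X$, and let $u$
be the universal contact order on it. On $\PP^1\times T$, with coordinate $z$,
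the formula
\begin{equation}\label{eq:constant}
f^\flat(m)=m\,z^{u(m)}
\end{equation}
defines a stable punctured map whose underlying map is constant on fibers. Its
contact orders at $0,\infty,1$ are $u,-u,0$. Let $\btau$ be the type with one
vertex, of genus $0$ and class $0$, and with legs $\bar u,-\bar u,0$. We have
shown that evaluation $\scrM'(X/B,\btau)\to Z_{\bar u}$ at the first leg is
surjective. If the stack is quasi-compact, then $\bar u$ has finite monodromy by
Lemma~\ref{lem:Z}.

Finally, suppose that each cone is simplicial or has dimension at most three.
Two representatives of a non-zero global contact order are joined by a chain of
face inclusions and their inverses. The divisibility of $u$ is constant along
the chain, and inclusions between simplicial cones preserve $|u|$. A
non-simplicial cone $\sigma$ is three-dimensional and is not a proper face of
another cone. If the chain enters and leaves $\sigma$ through faces of a common
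facet, the norm is the same before and after. Otherwise $u$ lies in the spans of
two distinct facets, and hence on one of finitely many lines. As its
divisibility is fixed, this leaves finitely many possibilities for $u$. Thus the
norm is bounded on all representatives.
\end{proof}

\subsection{Projective targets with infinite monodromy}\label{ss:example}
From now on we work over an algebraically closed field $\kk$ of
characteristic~$0$. In this subsection $B=\Spec\kk$, and we prove
Theorem~B,(4).

\begin{proposition}\label{prop:example}
There is a simple, projective, log smooth fourfold $X$ with a global contact
order for $0\in\Sigma(X)$ that has infinite monodromy.
\end{proposition}

\begin{proof}
\textsc{Step 1. The Segre cubic.}
Let $Y_0\subset\PP^5$ be defined by
\[
x_1x_2x_3=y_1y_2y_3,\qquad x_1+x_2+x_3=y_1+y_2+y_3,
\]
and let $D$ be the union of the nine planes $D_{ik}=\{x_i=y_k=0\}$ in $Y_0$. The
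first equation defines a toric fourfold whose boundary orbits are coordinate
tori. The hyperplane is transverse to all of them. Hence near a point of $D$ the
pair $(Y_0,D)$ is Zariski locally smooth over a toric pair. Its singular points
on $D$ are the nine nodes $\{x_i=x_j=y_k=y_l=0\}$. Write $r_{ik}$ for the ray
generator belonging to $D_{ik}$. The cone at such a node has the relation
\begin{equation}\label{eq:square}
r_{ik}-r_{jk}=r_{il}-r_{jl}.
\end{equation}
Away from $D$ the only singular point is the node $(1:\dots:1)$. Let $Y$ be the
blow-up of this point. Then $(Y,D)$ is projective and log smooth.

Let $H=H_1-H_2$, where $H_1$ and $H_2$ are the strict transforms of the planes
\[
\{x_1=y_1,\ x_2=y_2,\ x_3=y_3\}\quad\text{and}\quad
\{x_2=y_1,\ x_1=y_2,\ x_3=y_3\}.
\]
The three lines $\Gamma_k=\{x_1=x_2=y_k=0\}$ form a triangle whose vertices
$p_{kl}=\Gamma_k\cap\Gamma_l$ are nodes. The support of $H$ meets this triangle
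only at $p_{12}$. The hyperplane section $x_i=y_1$, for $i=1,2$, is the sum of
$D_{i1}$, $H_i$ and a third plane that misses $p_{12}$. So near $p_{12}$,
\begin{equation}\label{eq:H}
H=\Div\frac{x_1-y_1}{x_2-y_1}-D_{11}+D_{21}.
\end{equation}
By symmetry, the same computation applies to $H_1$ and $H_2$ at every node
through which they pass. Thus Zariski locally on all of $Y$ we can write
$H=\Div(f)+\sum_\rho h_\rho D_\rho$, where the $D_\rho$ are the components of
$D$.
\smallskip

\noindent\textsc{Step 2. The fourfold.}
With variables $w$ of degree $0$ and $z$ of degree $1$, define
\[
X=\Proj_Y\ \bigoplus_{n\ge0}\ \bigoplus_{|j|\le n}\cO_Y\big(jH-|j|D\big)\,w^jz^n .
\]
Near a point of $Y$ with cone $\sigma$, choose a smooth morphism to the affine
toric variety of $\sigma$, and choose $f$ and $h_\rho$ as above. There the
algebra is the pull-back of the monoid algebra spanned by the monomials
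$\chi^m(w/f)^jz^n$ with
\[
|j|\le n,\qquad\langle m,r_\rho\rangle+j(h_\rho\pm1)\ge0
\quad\text{for all rays $\rho$ of $\sigma$}.
\]
So the algebra is finitely generated, $X$ is projective, and $X$ is Zariski
locally smooth over a toric variety. The preimage of the torus is the
$\GG_m$-torsor $\Spec\bigoplus_j\cO(jH)w^j$ over $Y\smallsetminus D$, which is
independent of choices. Its complement defines a Zariski log structure for which
$X$ is log smooth. The boundary components are normal, so $X$ is simple.
\smallskip

\noindent\textsc{Step 3. The monodromy.}
On the open set $z\ne0$, setting all summands with $j\ne0$ equal to zero defines
a section $s:D\to X$. Over a point of $D$ with cone $\sigma$, the cone of $X$ at
this section lies in $N_\sigma\oplus\ZZ$ and has the ray generators
\[
r_\rho^\pm=(r_\rho,\,h_\rho\pm1).
\]
Since $f$ has order $-h_\rho$ along $D_\rho$, the vector $r_\rho^\pm$ belongs to
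the boundary divisor over $D_\rho$ along which $w$ has order $\pm1$. These labels
are therefore global. In particular $e=\frac12(r_\rho^+-r_\rho^-)=(0,1)$ is
preserved by all face inclusions along $s(D)$.

At the generic point of $s(\Gamma_k)$ put $u_k=r_{1k}^+-r_{2k}^+$. At
$s(p_{kl})$, relation~\eqref{eq:square} gives
\[
u_k-u_l=(h_{1k}-h_{2k}-h_{1l}+h_{2l})\,e.
\]
Hence $u_3=u_1$ at $s(p_{13})$ and $u_2=u_3$ at $s(p_{23})$, while
$u_1=u_2-2e$ at $s(p_{12})$ by \eqref{eq:H}. Going once around the triangle
carries $u_3+ne$ to $u_3+(n-2)e$. So the vectors $u_3+2ne$, for $n\in\ZZ$, all
represent the same global contact order $\bar u$.
\end{proof}

By the proof of Theorem~B,(3), the stack of punctured maps to $X$ of genus $0$
and class $0$ with contact orders $\bar u,-\bar u,0$ is not of finite type. This
is the first half of Theorem~B,(4). The following example gives the second half.

\begin{example}\label{ex:oneleg}
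Exchanging $x_1$ and $x_2$ preserves $D$ and sends $H$ to $-H$. Together with
$w\mapsto w^{-1}$ it defines an involution $\iota$ of $X$. Let $J$ be an
elliptic curve and $a\in J$ a point of order two. Let $X'$ be the quotient of
$X\times J$ by the free involution $(\iota,+a)$. It is projective and log
smooth.

A general closed point $\xi\in s(\Gamma_3)$ is fixed by $\iota$. Monomials in
$x_1/x_3$, $x_2/x_3$ and $w$ give an equivariant chart there. On the dual
lattice $\iota$ acts by $(n_1,n_2,n_3)\mapsto(n_2,n_1,-n_3)$. The interior
vector $V=(1,1,0)$ is invariant, while $u_3=(1,-1,0)$ and $e=(0,0,1)$ are
anti-invariant. Choose a rational function $\gamma$ on $J$ with divisor
$2[0]-2[a]$, scaled so that its translate by $a$ is $\gamma^{-1}$. For each
$u=u_3+2ne$ the formula
\[
f^\flat(m)=\big(V(m),\gamma^{u(m)}\big)
\]
enhances $\{\xi\}\times J\subset X\times J$ to an equivariant punctured map over
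the standard log point. It descends to a map from $J/\langle a\rangle$ to $X'$
with one puncture, of contact order $2u$. All these maps have the same class,
and their contact orders are unbounded. By Theorem~B,(1) their moduli stack is
not of finite type.
\end{example}

\subsection{Idealized smoothness}\label{ss:ideal}
We now adopt the assumptions stated before Theorem~C. Call a strict morphism
$Y'\to Y$ of Deligne--Mumford type \emph{monomial} if it has the following form,
smooth locally on $Y$ and \'etale locally on $Y'$: an \'etale morphism, followed
by the closed embedding defined by finitely many functions $\alpha(m)$ with
$m\in\cM_Y$. This property is stable under composition and strict base change.

Call a contact type for $\cX/B$ \emph{monomial} if all its morphisms
$\cX_v\to\cX$ and $\cZ_x\to Z(\cX/B)$ are monomial, for the log structures
pulled back from $\cX$. Global types are monomial, because the reduced closed
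strata of $\cX$ are defined by log ideals
\cite[Prop.\,2.48, Rem.\,3.26]{ACGS}.

\begin{proof}[Proof of Theorem~C]
The proof works for every monomial contact type $\tau$. Write $\bM=\bM_{g,n}$
and $\fM=\fM_{g,n}(\cX/B)$.
\smallskip

\noindent\textsc{Step 1. Maps without a marking.}
Let $\breve\fM_B$ be the stack of punctured curves over arbitrary fs log schemes
over $B$. The proof of \cite[Prop.\,3.3]{ACGS} shows that
$\breve\fM_B\to\Log_{\bM\times B}$ is monomial, with the puncturing log ideal
giving the equations.

The strict morphism $\fM\to\breve\fM_B$ is \'etale. To see this, let
$T_0\subset T$ be a strict square-zero extension, $C^\circ/T$ a punctured curve,
and $T_0\to\fM$ a strict morphism given by a map $C^\circ_{T_0}\to\cX$. Since
$\cX\to B$ is log \'etale, this map extends uniquely to $C^\circ$. Pre-stability
of the extension and strictness of $T\to\fM$ are conditions on ghost sheaves, so
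they persist. Hence $\fM\to\Log_{\bM\times B}$ is monomial.
\smallskip

\noindent\textsc{Step 2. The marking.}
The morphism $\bM(G,\bg)\to\bM$ is monomial. Consider then a family of
$(G,\bg)$-marked punctured maps over a noetherian $T$, near a geometric point
$t$.

For a vertex $v$, choose a non-special point on each irreducible component of
the fiber of $C_v$ over $t$. At these points $\cM_{C^\circ}=\pi^*\cM_T$. So the
ideal of $\cX_v$ pulls back there to an ideal generated by functions
$\alpha(m_j)$ with $m_j\in\cM_{T,t}$. If $C_v$ maps into $\cX_v$ over a closed
subscheme of $T$, then all $\alpha(m_j)$ vanish on that subscheme, by faithful
flatness. The converse is Lemma~\ref{lem:ass}. Thus the condition at $v$ is
monomial.

For an edge or leg $x$, the pull-back of $\alpha(m)$, $m\in\cM_\cX$, along the
corresponding section is zero if $u_x(m)\ne0$. If $u_x(m)=0$ it has the form
$\alpha(m')$ with $m'\in\cM_T$. So the base change of $\cZ_x\to Z(\cX/B)$ to $T$
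is monomial. Altogether, $\fM'(\cX/B,\tau)\to\Log_{\bM\times B}$ is monomial.
\smallskip

\noindent\textsc{Step 3. The log ideal.}
For an ideal $I$ in an fs monoid $Q$, write
$\cA_{Q,I}=[\Spec(\kk[Q]/I)/\Spec\kk[Q^\gp]]$ and $\cA_Q=\cA_{Q,\emptyset}$. By
Step~2 and \cite[Cor.\,5.25]{Ol}, the stack $\fM'(\cX/B,\tau)$ is locally
\'etale over
\[
(\bM\times B)\times_{\cA_{Q_0}}\cA_{Q,I},
\]
where $Q_0$ is a local chart of $\bM\times B$. By the assumption on $B$, the
stack $\bM\times B$ is locally smooth over some $\cA_{Q_0,I_0}$. Adding the
image of $I_0$ to $I$ does not change the fiber product, and makes it smooth
over $\cA_{Q,I}$.

The annihilator of a monomial in $\kk[Q]/I$ is a monomial ideal. So a monomial
vanishes in a local ring of $\kk[Q]/I$ exactly when it lies in the corresponding
localization of $I$. Therefore $I$ generates $\alpha^{-1}(0)$, which is thus
coherent. Now $\cA_{Q,I}\to\cA_{Q_0}$ is idealized log \'etale
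\cite[Lem.\,B.3]{ACGS}. Hence $\fM'(\cX/B,\tau)$ is idealized log \'etale over
$\bM\times B$. So is $\bM(G,\bg)\times B$, and the theorem follows by
cancellation.
\end{proof}

\section{Splitting and gluing}\label{sec:gluing}

\subsection{Gluing punctured maps to $\cX/B$}
Let $\tau$ be a contact type for $\cX/B$, with spaces $\cZ_x$, and let $\bE$ be
a set of edges. Splitting along $\bE$ gives contact types $\tau_1,\dots,\tau_r$.
Both legs arising from an edge $E$ receive the space $\cZ_E$. For the second
leg, its morphism to $Z(\cX/B)$ is composed with $u\mapsto-u$.

As in \cite[\S5.2]{ACGS}, the stack $\tfM'(\cX/B,\tau)$ classifies weakly marked
punctured maps together with logarithmic sections through the nodes in $\bE$.
Similarly $\tfM'(\cX/B,\tau_i)$ has logarithmic sections through the new
punctures. Forgetting the sections is an isomorphism of underlying stacks in the
first case \cite[Prop.\,5.7]{ACGS}, and is finite in the second. We give $\cZ_E$
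the log structure pulled back from $\cX$. Each section, together with the
marking, then defines a log morphism to $\cZ_E$.

\begin{theorem}\label{thm:glue}
The following diagram is cartesian in the category of fs log stacks:
\[
\xymatrix{
\tfM'(\cX/B,\tau)\ar[r]\ar[d]&\prod_i\tfM'(\cX/B,\tau_i)\ar[d]\\
\prod_{E\in\bE}\cZ_E\ar[r]^-{\Delta}&\prod_{E\in\bE}\cZ_E\times_B\cZ_E.}
\]
\end{theorem}

\begin{proof}
We may treat one edge at a time.
\smallskip

\noindent\textsc{Step 1. The glued curve.}
An object of the fiber product over $T$ gives two punctured branches with
coordinates $x_1,x_2$, maps $f_1,f_2$ and sections $s_1,s_2$, and an isomorphism
between the two morphisms $T\to\cZ_E$. In particular it gives an isomorphism
$f_1\circ s_1\simeq f_2\circ s_2$ under which the contact orders satisfy
$u_1=-u_2$. By \cite[Lem.\,5.10]{ACGS}, which does not involve the target, there
is a unique log smooth structure on the glued curve for which $s_1$ and $s_2$
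define one logarithmic section $s$. It is given by
\[
x_1x_2=s_1^\flat(x_1)\,s_2^\flat(x_2).
\]

\noindent\textsc{Step 2. The glued map.}
We claim that $B$-morphisms from the glued curve to $\cX$ are equivalent, by
restriction and pre-stabilization, to triples $(f_1,f_2,f_1s_1\simeq f_2s_2)$
with $u_1=-u_2$. Both sides form stacks on the \'etale site of the glued curve,
and they agree away from the node. So it suffices to compare germs at a
geometric point $q$ of the nodal section, lying over a point $t$ of $T$.

After localizing $B$, choose a strict, representable, \'etale neighborhood
$B\times_{\cA_{Q_B}}\cA_P\to\cX$ of the image of $q$. A lift of this point
determines lifts of all the germs in question, and of the isomorphism between
them. So we may replace $\cX$ by this neighborhood. A $B$-morphism from a fine
log scheme to it is a homomorphism, under $Q_B$, from $P$ to the sections of the
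ghost sheaf \cite[Prop.\,5.17]{Ol}.

Put $Q=\ocM_{T,t}$, and let $\ell_i\in Q$ be the class of $s_i^\flat(x_i)$. The
germ of $f_i$ is a homomorphism $(V_i,u_i):P\to Q\oplus\ZZ$. The matching
conditions read
\[
V_1+\ell_1u_1=V_2+\ell_2u_2,\qquad u_2=-u_1.
\]
They give $V_2-V_1=(\ell_1+\ell_2)u_1$. So such a pair of germs is the same as a
homomorphism
\[
(V_1,V_2):P\longrightarrow
\big\{(a,b)\in Q^2:\ b-a\in\ZZ(\ell_1+\ell_2)\big\}=\ocM_{C,q}.
\]
Its restrictions to the two branches are $(V_i,u_i)$, and these determine the
pre-stable puncturings. This proves the claim.
\smallskip

\noindent\textsc{Step 3. The marking.}
The conditions at the vertices, and at the edges and legs not in $\bE$, are
unaffected by splitting. A lift of the contact order at the node to $\cZ_E$ is
the same as lifts at the two punctures together with an isomorphism between
them, lying over the given isomorphism in $\cX$.
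\end{proof}

\subsection{Evaluation stacks and virtual pull-back}
The evaluation stack $\fM'^{\ev}(\cX/B,\tau)$ records in addition a lift from
$\ul\cX$ to $\ul X$ of the value of the map at each of a chosen set of special
points \cite[Def.\,5.14]{ACGS}. We assume that this set contains $\bE$, and use
the induced sets for the $\tau_i$. For a decoration $\btau$ of $\tau$, splitting
gives a commutative square
\begin{equation}\label{eq:virtual}
\vcenter{\xymatrix{
\scrM'(X/B,\btau)\ar[r]^-{\delta}\ar[d]_{\varepsilon}&
\prod_i\scrM'(X/B,\btau_i)\ar[d]^{\hat\varepsilon}\\
\fM'^{\ev}(\cX/B,\tau)\ar[r]^-{\delta^\ev}&\prod_i\fM'^{\ev}(\cX/B,\tau_i).}}
\end{equation}
The stacks in the upper row need not be of finite type. The vertical arrows,
however, are of finite type by Theorem~A, because contact orders are bounded on
quasi-compact open substacks of the lower row. Identities between Chow classes
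are understood over such open substacks.

\begin{proof}[Proof of Theorem~D]
We have $Z_E=\cZ_E\times_\cX X$. A lift to $X$ at a node is the same as a pair
of equal lifts at the two punctures. So the square in Theorem~D is cartesian by
Theorem~\ref{thm:glue}.

The scheme $Z_E$ is separated over $B$, so $\Delta$ is finite on underlying
schemes. An fs base change of $\Delta$ is again finite, since integralization
and saturation are finite. Forgetting the logarithmic sections shows that
$\delta^\ev$ is finite and representable.

The vertical arrows of \eqref{eq:virtual} classify the stable lifts of the
universal maps along the strict smooth morphism $X\to\cX$, with prescribed curve
classes and prescribed values at the chosen points. A lift on the glued curve is
the same as lifts on its pieces that take the prescribed common values at the
nodes. So \eqref{eq:virtual} is cartesian. The obstruction theories of
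\cite[\S4.2]{ACGS} are constructed for stacks of such lifts, and their
compatibility with splitting is \cite[Thm.\,5.19,(1)]{ACGS}. Neither argument
uses simplicity. Since $\delta^\ev$ is finite and representable, the push-pull
formula \cite[Thm.\,4.1]{Ma} gives
$\hat\varepsilon^!\delta^\ev_*=\delta_*\varepsilon^!$.

Replacing $Z_E$ by $X$ in Theorem~D amounts to pulling back
$Z_E\times_XZ_E$ instead of the diagonal $Z_E$. As $Z_E\to X$ is unramified and
separated, the diagonal is open and closed in $Z_E\times_XZ_E$. The two are
equal if the contact order is monodromy-free.

To see that the replacement can fail, take $X$ and $\bar u$ from
Proposition~\ref{prop:example}. Let $\tau$ have two vertices of genus $0$,
joined by an edge of contact order $\bar u$, such that both $\tau_i$ have legs
$\bar u,-\bar u,0$. Choose distinct representatives $u,u'$ of $\bar u$ at a
point $\xi$, and put $u^{(1)}=u$ and $u^{(2)}=-u'$. Choose an integral vector
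$V$ such that $V$ and both $V-u^{(i)}$ lie in the interior of $\sigma_\xi$. Over
the standard log point, define maps from $\PP^1$, constant with value $\xi$, and
sections through $0\in\PP^1$ by
\[
f_i^\flat(m)=\big(V(m)-u^{(i)}(m),\,z^{u^{(i)}(m)}\big),\qquad
s_i^\flat(z)=(1,1)\in\NN\oplus\kk^\times .
\]
Both compositions $f_i\circ s_i$ are given by $m\mapsto(V(m),1)$. So we have a
point of the fiber product over $X\times X$. It does not come from a glued map,
because $u^{(1)}+u^{(2)}\ne0$.
\end{proof}

\end{document}
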